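# Fast Simulation of Weakly Interacting Fermions using Wave Packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free fermions on a periodic grid of $N$ sites can be evolved for any time $T$ with nearly $N$ quantum gates. Once an interaction of strength $\lambda\ll1$ is added, as in the Fermi–Hubbard model, the known algorithms either pay for the whole spacetime volume $NT$, or gain a factor $\lambda$ and lose a factor $N$.

We present two algorithms that avoid both costs. They handle nearest-neighbor hopping with any translation-invariant, finite-range two-body interaction, and they have error at most $\varepsilon$ on every input state. On a $d$-dimensional periodic grid whose sides are powers of two and at least $\lambda^{-1/(d+1)}$, the first algorithm uses
$$O\big((N+\lambda^{2/(d+1)}NT)\,(NT/\varepsilon)^{\delta}\big)$$
gates, for $T\ge1$ and any fixed $\delta>0$. The second supports open boundaries and arbitrary local boundary terms, at an extra cost proportional to the spacetime area of the boundary.

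In one dimension the gate count is thus nearly linear in $N+\lambda NT$. This is the scaling expected for a perturbed fast-forwardable Hamiltonian, and it was previously established when the unperturbed terms act on single sites. For $d\ge2$ we beat the spacetime volume by a polynomial factor, and linear dependence on $\lambda$ remains open.

## 1 Introduction

A ***lattice fermion model*** describes particles that hop on a grid and interact when they are close. To ***simulate*** it is to implement its time evolution with a quantum circuit. Weak interactions are the setting of kinetic theory, where the effects of a coupling $\lambda$ develop over times as long as $\lambda^{-2}$ [13]. Simulations in this regime are long, although the particles move almost freely.

At $\lambda=0$, a Fourier transform performs the whole evolution at once. Sharma and Tran [16] state the natural expectation that when the dominant part of a Hamiltonian can be fast-forwarded, the gate count should scale in proportion to the perturbation. The difficulty is to obtain such a gain while staying nearly linear in $N$ when the dominant part transports particles. This paper obtains the full gain in one dimension and a power of it in every dimension.

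**Problem Specification.** Let $\Gamma=\mathbb Z_{L_1}\times\dots\times\mathbb Z_{L_d}$ have $N$ sites. Each $L_i$ is a power of two, and $L=\min_iL_i$. Every site carries $O(1)$ fermionic modes $c_{x,\sigma}$. For $0\le\lambda\le1$, let $H=H_0+\lambda V$, where
$$H_0=-\sum_{x,i,\sigma}\big(c^\dagger_{x+e_i,\sigma}c_{x,\sigma}+\text{h.c.}\big),\qquad
V=\sum_{x}\sum_{(\upsilon,r,\sigma)}\upsilon\,c^\dagger_{x+r_1,\sigma_1}c^\dagger_{x+r_2,\sigma_2}c_{x+r_3,\sigma_3}c_{x+r_4,\sigma_4}.$$
The inner sum runs over a fixed finite list of coefficients, offsets and flavors for which $V$ is Hermitian. The Hubbard model has $V=\sum_xn_{x\uparrow}n_{x\downarrow}$. Given $T\ge0$ and $0<\varepsilon<1$, we want a circuit that maps $\psi\otimes|0\rangle$ to within $\varepsilon$ of $e^{-iHT}\psi\otimes|0\rangle$ for every unit vector $\psi$.

We call this the ***periodic*** problem. In the ***aperiodic*** problem, $O(1)$ coordinate hyperplanes are marked as ***seams***. Each site $x$ on a seam contributes an arbitrary extra Hermitian term that is even in the fermion operators, has norm $O(1)$, and is supported within distance $O(1)$ of $x$. Such terms can cut the torus open or describe strongly interacting boundaries.

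**Existing Algorithms.**

**1. [*Product Formulas.*]** High-order Trotter–Suzuki formulas use $(NT)^{1+o(1)}$ gates at constant error [6, 7]. Their steps have length $O(1)$, unless $\lambda$ is so small that $V$ can be dropped.

**2. [*Block Decompositions.*]** Haah, Hastings, Kothari and Low [11] use $NT\,\mathrm{polylog}(NT/\varepsilon)$ gates. They prove that this is nearly optimal for general time-dependent lattice Hamiltonians. Shen et al. [17] reduce the overhead on qubit lattices to one logarithm. These bounds do not improve as $\lambda\to0$.

**3. [*Dyson Series.*]** Low and Wiebe [12] work in the interaction picture and make $\tilde O(\lambda\|V\|T)=\tilde O(\lambda NT)$ queries. Each query costs $\tilde O(N)$ gates.

**4. [*Magnus Expansions.*]** Bosse et al. [4] and Sharma and Tran [16] exponentiate a truncated Magnus series term by term. The latter obtain $(\lambda NT)^{1+o(1)}$ gates when $H_0$ is a sum of single-site terms. Section 2 discusses what happens when $H_0$ contains hopping.

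**Our Algorithms.**

**1. [*Periodic Algorithm.*]** We use fast Fourier transforms to rewrite the state in wave packets of width $\rho\approx\lambda^{-1/(d+1)}$. Such packets keep their shape for time $\rho^2$. Conservation of momentum and energy makes most collisions between them very weak. We exploit this to advance the system by the whole time $\rho^2$ with nearly $N$ gates.

**2. [*Aperiodic Algorithm.*]** We correct the periodic evolution near each seam by a recursion that halves both the time and the width of the corrected region.

**Performance Metrics.** We count two-qubit gates, with no restriction on connectivity. Ancillas are allowed, but oracles and quantum random-access memory are not. Our circuits can be generated in classical polynomial time. Throughout, $d=O(1)$ and
$$Q=N(1+T)/\varepsilon .$$

| Algorithm | Gates | Result |
|---|---|---|
| Product formulas, block decompositions | $NT$ | [6, 7, 11, 17] |
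| Dyson series | $N+\lambda N^2T$ | [12] |
| Our periodic algorithm | $N+\lambda^{2/(d+1)}NT+NT/L^2$ | Theorem 4.4 |
| Our aperiodic algorithm | $N+\lambda^{2/(d+1)}NT+NT/L$ | Theorem 5.1 |

*Table 1: Gate counts for $T\ge1$, up to a factor $Q^\delta$ for any fixed $\delta>0$.*

**Performance Analysis of Our Algorithms.** The speedup over $NT$ is polynomial whenever $\lambda$, $1/L$ and $1/T$ are at most $Q^{-\Omega(1)}$. For example, take the kinetic scaling $L_i\approx T\approx\lambda^{-2}$ at constant error. Up to the factor $Q^\delta$, the best gate count falls from $\lambda^{-4}$ to $\lambda^{-3}$ for $d=1$, and from $\lambda^{-6}$ to $\lambda^{-16/3}$ for $d=2$.

**Our Contributions.**

**1. [*One Dimension.*]** On a ring with $N\ge\lambda^{-1/2}$ sites we use $O((N+\lambda NT)Q^\delta)$ gates. Apart from the additive $N$ and the factor $Q^\delta$, our *gate* count equals the *query* count of [12].

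**2. [*All Dimensions.*]** We give what are, as far as we know, the first circuits for these models that are nearly linear in $N$ and polynomially smaller than $NT$, for periodic and for open boundaries.

## 2 Related Work & Its Limitations

**Fermionic Circuits.** We use three published results. Call a lattice Hamiltonian *local* if it is a sum of even terms of bounded range and norm, with $O(1)$ terms at each site.

**Theorem 2.1 (Bravyi–Kitaev encoding, [5]).** *One can store $M$ fermionic modes in $M$ qubits so that any even unitary on $O(1)$ modes costs $O(\log M)$ qubit gates.*

Controlled gates have the same cost up to a constant, and conversion from the Jordan–Wigner encoding takes $O(M\log M)$ gates. We therefore use fermionic gates freely. In particular, the Fourier transform of $2^m$ modes takes $O(m2^m)$ two-mode gates [10, 20].

**Theorem 2.2 (Product formulas, [6, 7]).** *For any fixed $\delta>0$, a local Hamiltonian can be simulated with $O(N(1+T)Q^\delta)$ gates.*

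The error analysis in [7] needs only that terms with disjoint supports commute, so it covers even fermionic terms.

**Theorem 2.3 (Lieb–Robinson bound, [11, 14]).** *Let $H$ be local and let $B$ be an even operator of bounded range and norm. Let $H_R$ consist of the terms of $H$ within distance $R$ of $B$. For a constant $v_0$,*
$$\|e^{iHt}Be^{-iHt}-e^{iH_Rt}Be^{-iH_Rt}\|=O(e^{v_0|t|-R}).$$

**Techniques We Build On.** Our packets form a tight frame of the type in [9], and their lifetime $\rho^2$ is familiar from harmonic analysis [19]. The dyadic summation in Appendix A.4 follows Young's treatment of Hölder paths [22]. Lemma A.1 adapts the commutator expansion of [7], and Magnus error bounds linear in $N$ appear in [16].

To exponentiate a sampled Hamiltonian, we combine index registers [8], averaging over a reflection as in dynamical decoupling [21], and addressing by sorting networks [2, 3]. Zhao, Marvian and Tong [23] sample Majorana monomials from nested commutators to estimate local observables classically for $T=O(\lambda^{-1/(2d+1)})$. Our boundary correction combines the local decomposition of [11, 15] with the time-halving recursion of Ahmad et al. [1] for linear stencils.

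**Limitations of Current Methods.**

**(1) *Short Time Slices.*** Sharma and Tran also state a bound $(NT)^\gamma(\lambda NT)^{1+o(1)}$ for local $H_0$, and remark that $\gamma$ can be near zero for fermions [16]. That derivation truncates the Magnus operators to light cones of logarithmic radius, which is justified for slices of duration $O(1)$. With hopping present it therefore needs $\Omega(T)$ slices. On longer slices the light cone grows linearly, and applying its terms one at a time costs more than the slice saves.

**(2) *Cost of a Query.*** A Dyson query acts on all $N$ sites in order to apply one interaction term. One could confine queries to the blocks of [11]. With blocks of side $\ell$, a rough count gives $(1/\ell+\lambda\ell^d)NT$ gates, which is at best $\lambda^{1/(d+1)}NT$. Our exponent is twice as large.

**(3) *No Use of Structure.*** Small coefficients alone do not permit accurate simulation at a cost proportional to their sum [24]. Our circuits use conservation laws and compute coefficients coherently.

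## 3 Applicability of Our Algorithms

**Supported Models.** The interaction need not be on-site, diagonal or integrable. Nothing is assumed about the energy, density or entanglement of the input.

The aperiodic algorithm covers open boxes with arbitrary side lengths. Embed the box in a torus at most twice as long in each direction, leave the extra sites empty, and use seam terms to cancel every term that crosses a face. In one dimension it also covers a constant number of strong impurities.

**Unsupported Models.** We need translation invariance away from the seams, so bulk disorder is excluded. Our count of nearly resonant collisions uses the nearest-neighbor dispersion relation, and other band structures would need their own count. The constants grow quickly as $\delta\to0$, so the results are asymptotic.

## 4 Periodic Simulation Algorithm

We first express the interaction through collisions of wave packets. We then state three lemmas about sampling these collisions, and assemble the algorithm from them.

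**Conventions.** Fix an even $p\ge2$ and a small $\nu>0$. Let $\Lambda$ be the power of two in $[Q^\nu,2Q^\nu)$.

- We write $X\lesssim Y$ for $X\le C\Lambda^cY$, where $C$ and $c$ are constants and $c$ does not depend on $\nu$. Every fixed power of $\log Q$ is $\lesssim1$.
- A quantity is ***negligible*** if it is $O(Q^{-K})$ for a constant $K$ that we can take as large as we wish.
- A function is ***cheap*** if a Boolean circuit of size $\lesssim1$ computes it, with negligible error in real outputs.

By reducing $\varepsilon$ by a constant factor, we may assume that $Q$ is large. Input numbers are rounded to $O(\log Q)$ bits. On $\mathbb R^d$ we use the maximum norm, and we suppress flavor indices.

**Mathematical Formulation.** Write $c_x=N^{-1/2}\sum_ke^{ik\cdot x}\hat c_k$. Then $H_0=\sum_k\omega(k)\hat c_k^\dagger\hat c_k$, where $\omega(k)=-2\sum_i\cos k_i$. Let $v=\nabla\omega$.

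Fix a smooth real function $\chi_0$ supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\chi_0(s-j)^2=1$ and with values computable in polynomial time. Normalizing the translates of $e^{-1/(1-s^2)}$ gives one. Put $\chi(\xi)=\prod_i\chi_0(\xi_i/\pi)$.

Let $\rho$ be a power of two with $8\le\rho\le L$. For $\kappa\in(\pi/\rho)\mathbb Z^d$ modulo $2\pi$, the box $\kappa+[-\pi/\rho,\pi/\rho)^d$ contains $N/\rho^d$ lattice momenta. Each momentum lies in $2^d$ boxes. For each $k$, add $2^d-1$ empty modes and rotate them together with $\hat c_k$ into modes $f_{\kappa,k}$. Then take a Fourier transform in each box, so that
$$\hat c_k=\sum_\kappa\chi(\rho(k-\kappa))f_{\kappa,k},\qquad f_{\kappa,k}=(\rho^d/N)^{1/2}\sum_{y\in\rho\Gamma}e^{-ik\cdot y}b_{\kappa,y}.$$
The ***packets*** $b_{\kappa,y}$ are $O(N)$ canonical fermionic modes. The change of basis costs $\lesssim N$ gates.

Extend $b_{\kappa,y}$ periodically to $y\in\rho\mathbb Z^d$. Poisson summation gives
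$$e^{iH_0t}c_xe^{-iH_0t}=\sum_\kappa\sum_{y\in\rho\mathbb Z^d}K_\kappa(x-y,t)\,b_{\kappa,y},\tag{1}$$
where
$$K_\kappa(x,t)=\rho^{-d/2}e^{i\kappa\cdot x-i\omega(\kappa)t}\,\varphi_\kappa\Big(\frac{x-v(\kappa)t}{\rho},\frac t{\rho^2}\Big),\qquad
\varphi_\kappa(u,s)=\int\chi(\xi)e^{i\xi\cdot u-is\omega_\kappa(\xi)}\frac{d\xi}{(2\pi)^d},$$
and $\omega_\kappa(\xi)=\rho^2[\omega(\kappa+\xi/\rho)-\omega(\kappa)-v(\kappa)\cdot\xi/\rho]$.

On the support of $\chi$, the function $\omega_\kappa$ and each of its derivatives are bounded uniformly in $\kappa$ and $\rho$. Integration by parts shows that $\varphi_\kappa$ and its first derivatives are $O_n((1+|u|)^{-n})$ for every $n$, uniformly for $|s|\le1$.

**Reformulating the Evolution.** Consider a slice of duration $\tau\le\rho^2$. We have $e^{-iH\tau}=e^{-iH_0\tau}U$, where $U$ is the time-ordered evolution under $\lambda V(t)=\lambda e^{iH_0t}Ve^{-iH_0t}$.

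A ***collision*** $a$ consists of an entry $(\upsilon,r,\sigma)$ of the list defining $V$ and four pairs $(\kappa_j,y_j)$ with $y_j\in\rho\mathbb Z^d$. We identify collisions that differ by a common period translation of the $y_j$. Substituting (1) and unfolding the sum over $x$ gives
$$V(t)=\sum_a\upsilon\,g_a(t)\,b_1^\dagger b_2^\dagger b_3b_4,\qquad g_a(t)=\sum_{x\in\mathbb Z^d}\overline{K_1}\,\overline{K_2}K_3K_4,\tag{2}$$
with $b_j=b_{\kappa_j,y_j}$ and $K_j=K_{\kappa_j}(x+r_j-y_j,t)$.

The $j$th packet is centered at $x_j(t)=y_j-r_j+v(\kappa_j)t$. Let $I_a$ be the interval of times in $[0,\tau]$ at which the four centers are within $\Lambda\rho$ of each other. In this definition only, round the velocities to within $\rho^{-2}$, so that $I_a$ is exactly computable. This moves each center by at most one.

Split the packet modes into Majorana operators $\gamma_1,\dots,\gamma_M$, where $M=O(N)$. For a set $S$ of even size, let $\gamma_S$ be their ordered product, with a phase that makes it Hermitian. Define $\tilde V(t)$ by keeping only the terms of (2) with $t\in I_a$, expanding in the $\gamma_S$, taking the real part of each coefficient, and discarding the term $S=\emptyset$. For an interval $J\subseteq[0,\tau]$, put
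$$X_J=\lambda\int_J\tilde V(t)\,dt .$$

### 4.1 Sampling Collisions

The operator $X_J$ has too many terms to list, so we access it by sampling.

Let $X=\sum_{S\ne\emptyset}x_S\gamma_S$, with real coefficients and sets of bounded even size. A ***sampler of weight $w$*** for $X$ is a cheap function that maps a *root* $\alpha\in[M]$ and a uniformly random bit string to a term $z\gamma_S$. We require that $|z|\le w$, that $\alpha\in S$ whenever $z\neq0$, and that
$$\mathbb E_\alpha[z\gamma_S]=\sum_{S\ni\alpha}x_S\gamma_S\ \ \text{for all }\alpha,\qquad
\sum_\alpha\mathbb E_\alpha\big[|z|\,\mathbf 1(\beta\in S)\big]\le w\ \ \text{for all }\beta.\tag{3}$$
The output sets also have bounded even size. In particular, $\|X\|\le Mw$. For a family of operators, the sampler receives the index of the family member as a further input.

**Lemma 4.1.** *Up to a known scalar, $V(t)-\tilde V(t)$ has negligible norm. The operators $X_J$ have samplers of weight $\lesssim\lambda\rho^d|J|^{1/2}$.*

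The square root comes from oscillation in time. It is exactly enough to control the higher Magnus terms.

**Lemma 4.2.** *If $\lambda\rho^{d+1}\le Q^{-2/p}$, there is an operator $\Omega$ with a sampler of weight $\lesssim1$ such that, up to a known global phase, $\|U-e^{-i\Omega}\|\lesssim N/Q^2$.*

**Lemma 4.3.** *If $\Omega$ has a sampler of weight $\lesssim1$, then $e^{-i\Omega}$ can be implemented with $\lesssim NQ^{2/p}$ gates and error $\lesssim N/Q^2$.*

These lemmas are proved in Appendices A.1, A.4 and A.5.

### 4.2 The Algorithm

Let $\rho\le L$ be the largest power of two with $\lambda\rho^{d+1}\le Q^{-2/p}$. If $\rho=8$ is not admissible, use Theorem 2.2. Otherwise divide $[0,T]$ into $\lceil T/\rho^2\rceil$ equal slices, and do the following on each.

**[Step 1. Packet Transform.]** Change from the modes $c_x$ to the modes $b_{\kappa,y}$.

**[Step 2. Collisions.]** Apply $e^{-i\Omega}$ using Lemmas 4.2 and 4.3.

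**[Step 3. Inverse Transform.]** Undo Step 1. Since $U$ involves only the original modes, the added modes are empty again, up to the error of Step 2.

**[Step 4. Free Evolution.]** Apply $e^{-iH_0\tau}$ by a Fourier transform, one phase per mode, and an inverse transform.

**Theorem 4.4.** *For every fixed $\delta>0$, the periodic problem can be solved with*
$$O\Big(\big(N+\lambda^{2/(d+1)}NT+NT/L^2\big)\,Q^\delta\Big)$$
*gates.*

*Proof.* We may assume $\delta<1$. Take $p\ge8/\delta$, and put $\mu=L^{-2}+\lambda^{2/(d+1)}Q^{2/p}$. If $\rho=8$ is not admissible, then $\mu\ge1/64$, and Theorem 2.2 with exponent $\delta/2$ gives the bound.

Otherwise, maximality of $\rho$ gives $\rho^{-2}\le4\mu$. Steps 1, 3 and 4 cost $\lesssim N$, and Step 2 costs $\lesssim NQ^{2/p}$. The total is
$$\lesssim NQ^{2/p}(1+\mu T)\le Q^{4/p}\big(N+\lambda^{2/(d+1)}NT+NT/L^2\big).$$
The total error is $\lesssim(1+T)N/Q^2=\varepsilon/Q$. Choose $\nu$ so that the factors hidden by $\lesssim$ are $O(Q^{\delta/2})$. ∎

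## 5 Aperiodic Simulation Algorithm

We remove the seams one at a time. We first locate the effect of one seam and then compute it recursively.

### 5.1 The Effect of a Seam

Take the seam to be $x_1=0$, and let $B$ be the sum of its terms. For a power of two $\ell\le L_1$, let $\Gamma_\ell$ be the slab $-\ell/2\le x_1<\ell/2$, closed up into a torus. Let $H_\ell^\circ$ be the periodic Hamiltonian on $\Gamma_\ell$ plus those terms of the other seams whose site and support lie in the slab. Put $H_\ell=H_\ell^\circ+B$. Then $H_{L_1}$ is the given Hamiltonian, and each $H_\ell^\circ$ has fewer seams.

The correction $e^{iH_\ell^\circ t}e^{-iH_\ell t}$ is the evolution generated by $e^{iH_\ell^\circ s}Be^{-iH_\ell^\circ s}$. For $\ell>\Lambda$, the Hamiltonians $H_\ell^\circ$ and $H^\circ_{\ell/2}$ have the same terms within distance $\ell/10$ of $B$. Apply Theorem 2.3 to each term of $B$, on each of the two tori. The two generators then differ by $O(Ne^{v_0s-\ell/10})$. Hence, for $t\le c_0\ell$ with $c_0=1/(20v_0)$,
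$$e^{-iH_\ell t}\approx e^{-iH_\ell^\circ t}\;e^{iH^\circ_{\ell/2}t}\;e^{-iH_{\ell/2}t}\tag{4}$$
with negligible error.

### 5.2 Computing the Correction

The procedure $\mathrm{Evolve}(\ell,t)$ implements $e^{-iH_\ell t}$ as follows.

1. If $\ell\le\Lambda$, use Theorem 2.2.
2. Otherwise, if $t>c_0\ell$, call $\mathrm{Evolve}(\ell,t/2)$ twice.
3. Otherwise use (4). Call $\mathrm{Evolve}(\ell/2,t)$, and implement the other two factors by the algorithm for fewer seams and its inverse.

**Theorem 5.1.** *For every fixed $\delta>0$, the aperiodic problem can be solved with*
$$O\Big(\big(N+\lambda^{2/(d+1)}NT+NT/L\big)\,Q^\delta\Big)$$
*gates.*

The cost analysis is in Appendix A.6. As a special case, a uniform free chain with $O(1)$ interacting impurities can be simulated with $O((N+T)Q^\delta)$ gates.

## 6 Conclusion

We have shown that weakly interacting lattice fermions can be simulated on all inputs with polynomially fewer gates than the spacetime volume. In one dimension the cost is proportional to the total strength of the perturbation, up to the additive terms and the factor $Q^\delta$ in Table 1. We prove no matching lower bound for these fixed models.

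Three questions remain: (1) whether the exponent $2/(d+1)$ can be raised to $1$ for $d\ge2$, (2) whether $Q^\delta$ can be replaced by a polylogarithm, and (3) how to treat general band structures and disorder.

## A Appendix

### A.1 Proof of Lemma 4.1

**[Amplitudes.]** Fix a collision, and write $v_j=v(\kappa_j)$ and $\omega_j=\omega(\kappa_j)$. Let $q\in[-\pi,\pi)^d$ be congruent to $\kappa_3+\kappa_4-\kappa_1-\kappa_2$. Put
$$\Delta=\rho^{-1}+\max_{i,j}|v_i-v_j|.$$

As a function of real $x$, the product of the four envelopes in (2) has Fourier support in $[-4\pi/\rho,4\pi/\rho]^d$. Since $\rho\ge8$, Poisson summation shows that $g_a=0$ unless $|q|\le4\pi/\rho$. We consider only such collisions. For them, it gives
$$g_a(t)=\zeta_a\,\rho^{-d}e^{-i(\omega_3+\omega_4-\omega_1-\omega_2-q\cdot v_2)t}\,\Psi_a(t),$$
$$\Psi_a(t)=\int e^{i\rho q\cdot u}\prod_{j=1}^4\varphi_j\Big(u+\frac{x_2(t)-x_j(t)}\rho,\frac t{\rho^2}\Big)du.\tag{5}$$
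Here $\zeta_a$ is an explicit constant phase, and $\varphi_j$ is $\varphi_{\kappa_j}$, conjugated for $j=1,2$. The bounds on $\varphi_\kappa$ imply
$$|\Psi_a(t)|=O_n\Big(\big(1+\max_{i,j}|x_i(t)-x_j(t)|/\rho\big)^{-n}\Big),\qquad|\Psi_a'(t)|=O(\Delta/\rho).$$

There are $Q^{O(1)}$ choices of the momenta and of $y_1$. Summing the first estimate over $y_2,y_3,y_4$, with $n$ large, shows that the terms with $t\notin I_a$ have negligible total. Since $V(t)$ is Hermitian and has constant trace, this proves the first claim of the lemma.

Define
$$G_{a,J}=\int_{J\cap I_a}g_a(t)\,dt,\qquad E=\omega_3+\omega_4-\omega_1-\omega(\kappa_3+\kappa_4-\kappa_1).$$
The frequency in the formula for $g_a$ is $E+O(\rho^{-2})$. Absorbing the $O(\rho^{-2})$ part into $\Psi_a$ preserves both estimates. Also $|I_a|=O(\Lambda\rho/\Delta)$, because either two centers have relative speed $\Omega(\Delta)$, or $\Delta\le2/\rho$ and $\tau\le\rho^2$ suffices.

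Thus $\Psi_a$ has total variation $\lesssim1$ on $I_a$. The trivial bound and one integration by parts give
$$|G_{a,J}|\lesssim\rho^{-d}\min\Big(|J|,\frac\rho\Delta,\frac1{|E|}\Big)\lesssim\frac{\rho^{-d}}{|E|+\Delta/\rho+1/|J|}.\tag{6}$$

**[Computing the amplitudes.]** The integrand in (5) has Fourier support in $[-8\pi,8\pi]^d$, so the integral equals its Riemann sum of mesh $1/8$. The terms with $|u|>\Lambda$ are negligible. For $t\in I_a$, the remaining terms evaluate $\varphi_\kappa$ at arguments $u'=O(\Lambda)$.

Replace the integral defining $\varphi_\kappa$ by its Riemann sum of mesh $\Lambda^{-2}$. By Poisson summation the error is $\sum_{n\ne0}\varphi_\kappa(u'+2\pi\Lambda^2n,s)$, which is negligible. Now $g_a(t)$ is a sum of $\lesssim1$ explicit exponentials in $t$, and these integrate in closed form. Hence $G_{a,J}$ is cheap.

**[Short codes.]** Suppose that $J$ and one packet of $a$, with its position among the four, are given. We construct a binary code for the collisions with $J\cap I_a\neq\emptyset$. It has cheap encoding and decoding, and its length $\ell(a)=O(\log Q)$ satisfies
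$$2^{\ell(a)}\,|G_{a,J}|\lesssim\rho^d|J|^{1/2}.\tag{7}$$
Exchanging $1\leftrightarrow2$, $3\leftrightarrow4$ or $(1,2)\leftrightarrow(3,4)$ preserves $I_a$ and $|G_{a,J}|$. We may therefore assume that the given packet is the first.

A code consists of $O(1)$ integers, each preceded by its length. An integer of magnitude $m$ contributes a factor $\lesssim1+m$ to $2^{\ell(a)}$, which we call its *cost*. Real numbers used to choose between cases, or as origins for offsets, are computed deterministically to $O(\log Q)$ bits. This affects only constants.

Suppose $\kappa_3$ and $\kappa_4$ have been encoded. The entry of $V$ and the momentum $\kappa_2$ then have $O(1)$ possibilities. Place a grid of spacing $\Theta(\min(|J|,\rho/\Delta))$ on $J$, and record a grid point within one spacing of $J\cap I_a$. At that time the centers are within $O(\Lambda\rho)$ of each other, so $y_2,y_3,y_4$ have $\lesssim1$ possibilities. The cost of these data is $\lesssim1+|J|\Delta/\rho$.

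By (6), it suffices to encode $(\kappa_3,\kappa_4)$ at cost $\lesssim\rho^{2d}\Phi$, where
$$\Phi=|J|^{1/2}\,\frac{|E|+\Delta/\rho+1/|J|}{1+|J|\Delta/\rho}=|J|^{-1/2}+\frac{|J|^{1/2}|E|}{1+|J|\Delta/\rho}.$$
Since $|J|^{1/2}\le\rho$, the first summand is at least $1/\rho$, and the second is at least $\frac12|E|\min(|J|^{1/2},1/\Delta)$. The arithmetic–geometric mean inequality now gives
$$\rho^{-1}+\min\big(|E|^{1/2},\,|E|/\Delta\big)=O(\Phi).\tag{8}$$

*Case $d=1$.* The sum-to-product formulas give
$$|E|=8\,\Big|\sin\frac{\kappa_3-\kappa_1}2\,\sin\frac{\kappa_4-\kappa_1}2\,\sin\frac{\kappa_3+\kappa_4-\pi}2\Big|.$$
Let $s_1\le s_2\le s_3$ be the absolute values of the three sines. Any two of the three numerators, taken modulo $2\pi$, determine $\kappa_3$ and $\kappa_4$. Record those belonging to $s_1$ and $s_2$, reduced to $(-\pi,\pi]$, in units of $\pi/\rho$. The cost is
$$\lesssim(1+\rho s_1)(1+\rho s_2)\lesssim\rho^2(\rho^{-1}+s_1s_2).$$

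If $s_3<1/\rho$, this is enough by (8). Suppose instead that $s_3\ge1/\rho$. Modulo $2\pi$, the differences $\kappa_3-\kappa_1$, $\kappa_4-\kappa_1$ and $\kappa_2-\kappa_3$ are all $O(s_3)$. Hence $\Delta=O(s_3)$ and $s_1s_2=O(|E|/\Delta)$. Also
$$s_1s_2\le(s_1s_2s_3)^{2/3}\le|E|^{1/2}.$$
So (8) applies again.

*Case $d\ge2$.* Since $|E|$ and $\Delta$ are bounded, a cost $\lesssim\rho^{2d}(\rho^{-1}+|E|)$ suffices. For each coordinate $i$, let $P_i\in[0,2\pi)$ be congruent to $\kappa_{3,i}+\kappa_{4,i}$. Let $\theta_i\in(-\pi,\pi]$ be congruent to $\kappa_{3,i}-P_i/2$. These multiples of $\pi/(2\rho)$ determine $\kappa_3$ and $\kappa_4$, and
$$\omega_3+\omega_4=-4\sum_i\cos(P_i/2)\cos\theta_i.$$

Put $m_i=|\cos(P_i/2)\sin\theta_i|$. At the price of one bit, assume $m_2\le m_1$. Record $P_1$ and all data of the coordinates $i\ge3$ in full, at cost $\lesssim\rho^{2d-3}$. Record $P_2$ by its offset from $\pi$, and $\theta_2$ by the nearest multiple of $\pi$ and its offset from that multiple. This costs
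$$\lesssim(1+\rho|\cos(P_2/2)|)(1+\rho|\sin\theta_2|)\lesssim\rho^2(\rho^{-1}+m_1).$$
If $m_1\le1/\rho$, record $\theta_1$ in full. The total is then $\lesssim\rho^{2d-1}$.

Otherwise write $E=E_*-4\cos(P_1/2)\cos\theta_1$, where $E_*$ depends only on data already recorded. Let $\theta_*\in[0,\pi]$ minimize $|E_*-4\cos(P_1/2)\cos\theta_*|$. Projection onto an interval does not increase distances, so
$$4\,|\cos(P_1/2)|\,|\cos\theta_1-\cos\theta_*|\le|E|.$$
Concavity of the sine on $[0,\pi]$ gives $|\cos\theta_1-\cos\theta_*|\ge\frac12|\sin\theta_1|\,\big||\theta_1|-\theta_*\big|$. Hence $\big||\theta_1|-\theta_*\big|\le|E|/(2m_1)$.

Record the sign of $\theta_1$ and the offset of $|\theta_1|$ from a grid point next to $\theta_*$. The total cost is
$$\lesssim\rho^{2d-1}m_1(1+\rho|E|/m_1)\le\rho^{2d}(\rho^{-1}+|E|).$$
This proves (7).

**[The sampler.]** Let $\ell_0=O(\log Q)$ be a power of two exceeding all code lengths. Given a root $\alpha$, choose uniformly

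- a position $j\in\{1,\dots,4\}$ for its packet,
- a length $\ell<\ell_0$ and a string of $\ell$ bits, and
- one of the 16 terms in the Majorana expansion of $b_1^\dagger b_2^\dagger b_3b_4$.

Decode the string to a collision $a$, and check that encoding $a$ returns the same string. The chosen term has the form $\zeta\gamma_S/16$ with $|\zeta|=1$. Check that $\alpha\in S$ and that $j$ is the first position in which $\gamma_\alpha$ occurs. If a check fails, return zero. Otherwise return
$$4\ell_02^\ell\,\lambda\,\mathrm{Re}(\zeta\upsilon G_{a,J})\,\gamma_S.$$

Each contribution to $X_J$ that contains $\gamma_\alpha$ is produced in exactly one way, which gives the first condition in (3). The bound on $|z|$ is (7).

The sum in the second condition is $O(\lambda\sum_a|G_{a,J}|)$, taken over the collisions that contain the packet of $\beta$. For each position there are at most $2^\ell$ codes of length $\ell$. So (7) bounds this sum by $\lesssim\lambda\rho^d|J|^{1/2}$. ∎

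### A.2 Sums and Commutators of Samplers

*A sum of $n\le Q^{O(1)}$ members of a family of weight $w$ has weight at most $2nw$.* Pad $n$ to a power of two, sample a uniformly chosen member, and rescale.

*If $X$ and $Y$ have weights $w$ and $w'$, then $i[X,Y]$ has weight $O(ww')$.* For even sets, $i[\gamma_S,\gamma_{S'}]=\pm2\gamma_{S\triangle S'}$ if $|S\cap S'|$ is odd, and it is zero otherwise. Let $k=O(1)$ be a power of two bounding the set sizes.

Given $\alpha$, toss a coin to decide which factor will contain it. Suppose it is $X$, the other case being symmetric. Draw $z\gamma_S$ from $X$ at root $\alpha$. Choose each $\beta\in S$ with probability $1/k$, and return zero with the remaining probability. Draw $z'\gamma_{S'}$ from $Y$ at root $\beta$. If $\alpha\notin S'$ and $|S\cap S'|$ is odd, return
$$\frac{2k\,zz'}{|S\cap S'|}\;i[\gamma_S,\gamma_{S'}].$$
Otherwise return zero. The first condition in (3) follows by summing over $\beta\in S\cap S'$.

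For the second condition, an index $\beta'$ of the output lies in $S$ or in $S'$. The former case contributes $O(ww')$, since $|z'|\le w'$. The latter contributes at most a constant times
$$\sum_\beta\Big(\sum_\alpha\mathbb E_\alpha\big[|z|\mathbf 1(\beta\in S)\big]\Big)\,\mathbb E_\beta\big[|z'|\mathbf 1(\beta'\in S')\big]\le ww'.$$

Nesting these constructions to constant depth keeps the samplers cheap and the set sizes bounded.

### A.3 Error of a Product of Exponentials

**Lemma A.1.** *Let $Y_1,\dots,Y_n$ be Hermitian operators with assigned degrees in $\{1,\dots,k_0\}$, where $k_0\le p$. Let $Z_1(z),\dots,Z_m(z)$ be fixed real linear combinations of the operators $z^{\deg Y_l}Y_l$, with $m,n=O(1)$. Suppose that*
$$F(z)=e^{-iZ_m(z)}\cdots e^{-iZ_1(z)}=1+O(z^{p+1})\quad\text{as }z\to0.$$
*Then $\|(F(1)-1)\psi\|=O(\sup\|CW\psi\|)$. Here $C$ ranges over the nested commutators $[Y_{l_1},[Y_{l_2},\dots]]$ of total degree in $(p,p+k_0]$, and $W$ ranges over the products $e^{-isZ_j(z)}e^{-iZ_{j-1}(z)}\cdots e^{-iZ_1(z)}$ with $s,z\in[0,1]$.*

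*Proof.* Put $G=iF^\dagger F'$. Then $G(z)=O(z^p)$ and $\|(F(1)-1)\psi\|\le\int_0^1\|G(z)\psi\|\,dz$. The identity
$$ie^{iZ}(e^{-iZ})'=\int_0^1e^{isZ}Z'e^{-isZ}ds$$
writes $G$ as a fixed combination of integrals of terms $z^{k-1}W^\dagger CW$, where $C$ has degree $k$. Whenever $k\le p$, expand the innermost conjugation by
$$e^{isZ}Ce^{-isZ}=C+i\int_0^se^{is'Z}[Z,C]e^{-is'Z}ds'.$$
Each expansion either removes a conjugation or raises the degree by at most $k_0$, so the process ends after $O(1)$ expansions. The remaining terms with $k\le p$ have no conjugation and form a polynomial in $z$ of degree less than $p$. It vanishes because $G=O(z^p)$. All other terms have the stated form. ∎

### A.4 Proof of Lemma 4.2

Put $\eta=\lambda\rho^{d+1}\le Q^{-2/p}$. By Lemma 4.1 we may replace $V(t)$ by $\tilde V(t)$. Bisect $[0,\tau]$ repeatedly, to a depth $O(\log Q)$ at which the intervals have length at most $Q^{-5}$. For an interval $J$ at depth $j$, the operator $X_J$ has weight $\lesssim\eta2^{-j/2}$.

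We define Hermitian polynomials $\Omega_J(z)=\sum_{k=1}^pz^k\Omega_J^{(k)}$. At a leaf, set $\Omega_J(z)=zX_J$. If $J$ has earlier half $J_-$ and later half $J_+$, define $\Omega_J$ by
$$e^{-i\Omega_{J_+}(z)}e^{-i\Omega_{J_-}(z)}=e^{-i\Omega_J(z)}+O(z^{p+1}).$$
Finally, let $\Omega=\Omega_{[0,\tau]}(1)$.

**[Weight.]** We claim that at depth $j$, the operator $\Omega_J^{(k)}$ has a sampler of weight $\lesssim(\eta2^{-j/2})^k$. For $k=1$, additivity gives $\Omega_J^{(1)}=X_J$.

For $k\ge2$, the Baker–Campbell–Hausdorff formula gives
$$\Omega_J^{(k)}=\Omega_{J_+}^{(k)}+\Omega_{J_-}^{(k)}+\Theta_J^{(k)}.$$
Here $\Theta_J^{(k)}$ is a fixed combination of nested commutators, of total degree $k$, in the $\Omega_{J_\pm}^{(l)}$ with $l<k$. Thus $\Omega_J^{(k)}$ is the sum of $\Theta_{J'}^{(k)}$ over all internal nodes $J'\subseteq J$.

Sample a depth $i$, and then a node at that depth. By induction on $k$ and Appendix A.2, depth $i$ contributes weight
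$$\lesssim2^{i-j}(\eta2^{-i/2})^k\le(\eta2^{-j/2})^k.$$
The last inequality uses $k\ge2$. There are $O(\log Q)$ depths, so the claim follows. The sampler recurses only on $k\le p$, so it is cheap.

**[Error.]** On a leaf $J$, replacing the time-ordered evolution by $e^{-iX_J}$ has error $O(N^2|J|^2)$. These errors sum to $O(N^2\tau Q^{-5})=O(Q^{-2})$.

At an internal node of depth $j$, apply Lemma A.1 to $e^{i\Omega_J(z)}e^{-i\Omega_{J_+}(z)}e^{-i\Omega_{J_-}(z)}$. Each commutator that occurs has, up to a factor $i$, a sampler of weight $\lesssim(\eta2^{-j/2})^{p+1}$. Its norm is at most $M$ times this weight. Errors in products of unitaries add, so the internal nodes contribute
$$\lesssim\sum_j2^jN(\eta2^{-j/2})^{p+1}\lesssim N\eta^{p+1}\le N/Q^2.\qquad∎$$

### A.5 Proof of Lemma 4.3

**[Thinning.]** Take the weight $w$ to be a power of two with $1\le w\lesssim1$. By (3), $\Omega=\sum_\alpha\mathbb E_\alpha[z\gamma_S/|S|]$. Replace $z/|S|$ by a computed dyadic approximation $\tilde z\in[-w,w]$. This changes $\Omega$ negligibly.

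With probability $|\tilde z|/(\Lambda w)$, output $\Lambda w\,\mathrm{sgn}(\tilde z)\gamma_S$. Otherwise output zero, which touches no mode. Let $h_\alpha(s)$ be the output on seed $s$, and let $n\ge2$ be the number of seeds. Then
$$\Omega=\sum_\alpha\mathbb E_s\,h_\alpha(s),\qquad\|h_\alpha(s)\|\lesssim1,\qquad\sum_\alpha\Pr_s[h_\alpha(s)\text{ touches a given mode}]\le4/\Lambda.\tag{9}$$

**[A two-term Hamiltonian.]** Give each $\alpha$ a seed register in the uniform superposition $|+\rangle$. Define
$$A=\sum_{\alpha,s}|s\rangle\langle s|_\alpha\otimes h_\alpha(s),\qquad R=\bigotimes_\alpha R_\alpha,\qquad R_\alpha=2|+\rangle\langle+|_\alpha-1,\qquad A'=RAR.$$
Let $A_\alpha$ be the part of $A$ belonging to $\alpha$, and let $|\mathbf +\rangle=|+\rangle^{\otimes M}$. Then
$$\tfrac12(A_\alpha+R_\alpha A_\alpha R_\alpha)\,|\mathbf +\rangle\psi=\tfrac12(1+R_\alpha)A_\alpha\,|\mathbf +\rangle\psi=|\mathbf +\rangle\otimes\mathbb E_sh_\alpha(s)\psi.$$
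So $(A+A')/2$ preserves the states $|\mathbf +\rangle\psi$ and acts on them as $\Omega$. We apply $m=\lceil Q^{2/p}\rceil$ steps of Suzuki's order-$p$ formula [18] for the two summands $A/2$ and $A'/2$.

**[Flat states.]** Call a unit vector $\phi$ *flat* if, for every set $F$ of registers and every assignment $s_F$ of seeds to them,
$$\|\langle s_F|\phi\rangle\|\le C_0^{|F|}n^{-|F|/2},$$
where $C_0$ is a constant. The state $|\mathbf +\rangle\psi$ is flat with $C_0=1$. An exponential of $A$ preserves all these norms. The operator $R$ multiplies $C_0$ by at most 3, because each row of $R_\alpha$ has $\ell_1$ norm at most 3. Hence any $O(1)$ exponentials of $A$ and $A'$ map $|\mathbf +\rangle\psi$ to a flat state.

**[Commutators on flat states.]** Let $C$ be a nested commutator of $p+1$ operators from $\{A,A'\}$. We claim that $\|C\phi\|\lesssim M$ for flat $\phi$.

Expand each operator into terms $|f\rangle\langle f|_\alpha\otimes h_\alpha(s)$, labeled by $(\alpha,s)$, where $|f\rangle$ is $|s\rangle$ or $R_\alpha|s\rangle$. Read a nested commutator of such terms from the inside out. It vanishes unless each term after the first shares a register or a mode with an earlier term. Call such a tuple of labels *connected*.

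Now $\langle\phi|C^\dagger C|\phi\rangle$ is a sum over pairs of connected tuples. Each pair contributes $O(1)$ expectations of products of $2p+2$ terms. Consider one product, and let $F$ be its set of registers.

Suppose that $r_\alpha$ distinct seeds occur on register $\alpha$. Vectors $|f\rangle$ with different seeds have inner product at most $2/n$ in absolute value. So the projectors on this register multiply to $c\,|f\rangle\langle f'|$ with $|c|\le(2/n)^{r_\alpha-1}$. Each $|f\rangle$ has $\ell_1$ norm at most 3, so flatness bounds each of the two outer contractions with $\phi$ by $O(n^{-|F|/2})$. The expectation is therefore $\lesssim n^{-D}$, where $D=\sum_\alpha r_\alpha$ is the number of distinct labels.

Sum $n^{-D}$ by choosing the labels one at a time, charging $1/n$ for each new label.

- A repeated label has $O(1)$ choices.
- A new label that begins one of the two tuples contributes at most $M$.
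- A new label that shares a register with an earlier one contributes $O(1)$.
- A new label that shares a mode with an earlier one contributes $O(1/\Lambda)$, by (9).

The sum is $O(M^2)$, which proves the claim.

Apply Lemma A.1 with $Y_1=A/(2m)$ and $Y_2=A'/(2m)$, both of degree one. Take $Z_1=-z(Y_1+Y_2)$, followed by the factors of one Suzuki step. The factor generated by $Z_1$ preserves the form $|\mathbf +\rangle\psi$, so every vector $W|\mathbf +\rangle\psi$ is flat. One step thus has error $\lesssim Mm^{-p-1}$ on these inputs. The exact evolution stays among them, so telescoping gives total error $\lesssim Mm^{-p}\lesssim N/Q^2$.

**[Implementing the factors.]** The operator $R$ costs $\lesssim M$ gates. It remains to implement $e^{-i\theta A}$ on flat states.

For fixed seeds, join two registers if their outputs share a mode. Call the seeds *bad* if some component has at least $r$ registers. There is then a sequence of $r$ distinct registers in which each one after the first is joined to an earlier one. By flatness and (9), the squared norm of the bad part of $\phi$ is $O_r(M\Lambda^{1-r})$. This is negligible for a large enough constant $r$.

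For good seeds, $e^{-i\theta A}$ is a product over components, which act on disjoint sets of $O(1)$ modes. We implement it reversibly as follows.

1. Compute all the outputs $h_\alpha(s_\alpha)$.
2. Label each component by its least register, using $r$ rounds of label propagation. A round sorts the $O(M)$ register–mode incidences by mode and then by register, taking minima within groups.
3. Sort the modes by component label with Batcher's network [2], recording the outcome of each comparator. Replay the comparators on the system as controlled fermionic swaps.
4. Each component now occupies $O(1)$ consecutive modes. By sorting, deliver its description to its first position. There, decompose its even unitary into a fixed sequence of $O(1)$ Givens rotations and phases. Apply these under the control of the bits of the computed angles. At other positions all angles are zero.
5. Undo the swaps and all classical computations.

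This uses $\lesssim M$ gates. It never changes the seeds, and it has negligible error on good seeds. Hence it has negligible error on flat states. There are $O(m)$ factors, so the total cost is $\lesssim NQ^{2/p}$. ∎

### A.6 Proof of Theorem 5.1

We induct on the number of seams, for all tori and all $\delta>0$ at once. Theorem 4.4 is the base case. Put $\mu=\lambda^{2/(d+1)}+1/L$ and $b=N/L_1\le N/L$, and run $\mathrm{Evolve}(L_1,T)$.

**[Calls.]** Fix a width $\ell$, and consider the calls at this width that do not split the time. They have a common duration $t$, and their durations sum to $T$. Either no split has occurred and $t=T$, or the last split occurred at a width at least $\ell$ and $t>c_0\ell/2$. There are therefore $O(1+T/\ell)$ such calls.

**[Error.]** Over all $O(\log N)$ widths, there are $O(Q)$ uses of (4), of Theorem 2.2 and of the algorithm for fewer seams. Run each subroutine with error $\varepsilon/Q^2$ and exponent $\delta/10$. Its own parameter $Q$ is then at most $Q^3$, so its overhead is $O(Q^{3\delta/10})$. The total error is at most $\varepsilon$.

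**[Gates.]** Apart from this overhead, the induction hypothesis bounds the cost at a width $\ell>\Lambda$ by
$$O\big(b\ell\,(1+T/\ell)+b\ell\,T(\mu+1/\ell)\big)=O(N+\mu NT).$$
At the last width $\ell\le\Lambda$, Theorem 2.2 costs $O(b\Lambda(1+T))=O(\Lambda(N+\mu NT))$ in total, again apart from the overhead. Summing over the widths and taking $\nu\le\delta/2$ completes the proof. ∎
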